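\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Singular Hochschild Cohomology and the Auslander--Reiten Conjecture
in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
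\maketitle

\begin{abstract}
Let $A$ be a self-injective algebra over an algebraically closed field of
characteristic $p>0$. We show that the number of simple $A$-modules moved by a
class in $\HH^1_{\sg}(A,A)$ is invariant under stable equivalences of Morita
type. We then prove the Auslander--Reiten conjecture for such equivalences when
$A$ is symmetric and has a $p$-nilpotent derivation which is killed by the
Batalin--Vilkovisky operator and moves all simple modules. We also prove that
the conjecture is inherited by crossed products with finite $p$-groups. In
particular it holds for all blocks with a cyclic hyperfocal subgroup.
\end{abstract}

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$.
The Auslander--Reiten conjecture \cite{ARS} predicts that an algebra stably
equivalent to $A$ has as many non-projective simple modules as $A$.
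R.~Mart\'inez-Villa reduced it to self-injective algebras in \cite{MV2}. We
consider it for the stable equivalences of Morita type of M.~Brou\'e \cite{Bro}.
Namely, we say that a self-injective algebra $A$ \emph{satisfies} (AR) if every
algebra stably equivalent of Morita type to $A$ has the same number of
non-projective simple modules as $A$.

These equivalences preserve the singular Hochschild cohomology
$\HH^*_{\sg}(A,A)$. Its Gerstenhaber structure and, for symmetric algebras, its
Batalin--Vilkovisky (BV) structure were constructed by Z.~Wang in \cite{Wan}.
For self-injective $A$ we have (cf.\ \cite{Bu})
$$\HH^i_{\sg}(A,A)\cong
\begin{cases}\HH^i(A,A)&\mbox{if } i>0,\\
Z(A)/Z^{\pr}(A)&\mbox{if } i=0,\end{cases}$$
where $Z^{\pr}(A)$ consists of the bimodule endomorphisms of $A$ which factor
through a projective bimodule. Y.~Liu, G.~Zhou and A.~Zimmermann showed in
\cite{LZZ} that, for symmetric algebras without semisimple blocks, (AR) is
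equivalent to the invariance of $\dim Z^{\pr}(A)$. So the conjecture concerns
exactly the part of $\HH^*(A,A)$ which is lost in $\HH^*_{\sg}(A,A)$.

Our aim is to control this part by means of classes of degree one, when $k$ has
characteristic $p>0$. We say that a derivation $D$ of $A$ \emph{moves} a simple
module $S$ if $D(\rad A)S\neq0$. We call $D$ \emph{$p$-nilpotent} if
$D^p=\ad(c)$ for some $c\in A$ with $D(c)=0$; for example, if $D^p=0$. If $A$ is
symmetric with symmetrizing form $t$, then the BV operator kills the class of
$D$ if and only if $t\circ D=0$ (cf.\ \cite{Tra}). Here is our first result.

\begin{thm}[=Theorem \ref{thm-nil}]\label{thm-intro1}
Let $A$ be a symmetric algebra with symmetrizing form $t$. Suppose that $A$ has
a $p$-nilpotent derivation $D$ with $t\circ D=0$ which moves every simple
$A$-module. Then $A$ satisfies {\rm(AR)}. Moreover, if $B$ is stably equivalent
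of Morita type to $A$ and has no semisimple block, then $Z(B)\cong Z(A)$.
\end{thm}

This applies to truncated Ore extensions $\Lambda[y;d]/(y^p-u)$ over an
arbitrary symmetric algebra $\Lambda$, when $d$ preserves the radical and the
form (cf.\ Corollary \ref{cor-ore}). Note that the centre is not an invariant of
stable equivalences of Morita type in general \cite{BZ}. Derivations with
$D^p=D$ lead to our second result.

\begin{thm}[=Theorem \ref{thm-cross}]\label{thm-intro2}
Let $A=\bigoplus_{g\in P}A_g$ be strongly graded by a finite $p$-group $P$. If
$A_1$ is self-injective and satisfies {\rm(AR)}, then the same holds for $A$.
\end{thm}

As a corollary, (AR) for a block of a finite group reduces to (AR) for its
hyperfocal subalgebra, and it holds whenever the hyperfocal subgroup is cyclic
(cf.\ Corollary \ref{cor-hyp}).

The conjecture is known for algebras of finite representation type \cite{MV1}
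and for special biserial algebras \cite{Pog,AZ}. For equivalences of Morita type
it is known for symmetric algebras of polynomial growth \cite{ZZ}, and stable
equivalences with group algebras of $p$-groups were studied in \cite{Lin1}.
Theorems \ref{thm-intro1} and \ref{thm-intro2} put no restriction on the
representation type, and none on the second algebra. Both rest on the invariance
of the number of simple modules moved by a derivation (cf.\ Theorem
\ref{thm-moved}). They do not settle the conjecture in general (cf.\ Remark
\ref{rem-limit}).

Several of our tools come from earlier work. The comparison of $\HH^1$ under
stable equivalences is studied in \cite{KLZ,BR,Pan}, and transfer maps were
applied to the conjecture in \cite{LZZ,KLZ}. The idea of transporting a grading
along a stable equivalence is due to R.~Rouquier \cite{Rou}.

In what follows $k$ is algebraically closed of characteristic $p>0$. Algebras
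(other than polynomial rings) and modules are finite dimensional over $k$, and
modules are left modules. We write $\ell(A)$ for the number of simple
$A$-modules, and $\chi_X:A\to k$ for the character of an $A$-module $X$.

\section{Preliminaries}

Here we fix a normal form for stable equivalences and describe their effect on
derivations. The results are standard (cf.\ \cite{DM,Liu,KLZ}), and we include
the short proofs.

\begin{defn}
Two bimodules ${}_AM_B$ and ${}_BN_A$, projective on each side, define a
\emph{stable equivalence of Morita type} if
$M\otimes_BN\cong A\oplus U$ and $N\otimes_AM\cong B\oplus V$ for some
projective bimodules $U$ and $V$.
\end{defn}

We denote by $\lambda_a$ and $\rho_b$ the multiplications by $a\in A$ and
$b\in B$ on $M$.

\begin{prop}\label{prop-normal}
Let $M,N$ define a stable equivalence of Morita type between a self-injective
algebra $A$ and an algebra $B$.
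\begin{enumerate}
\item $B$ is self-injective.
\item Tensoring with $M$ induces isomorphisms
\begin{gather*}
\HH^0_{\sg}(A,A)\cong\underline{\End}_{A\otimes B^{\op}}(M)\cong\HH^0_{\sg}(B,B),\\
\HH^1_{\sg}(A,A)\cong\Ext^1_{A\otimes B^{\op}}(M,M)\cong\HH^1_{\sg}(B,B).
\end{gather*}
\item There is a bijection between the non-semisimple blocks of $A$ and of $B$
such that corresponding blocks are stably equivalent of Morita type.
\item Suppose that $A$ and $B$ have no semisimple block. Then
$M^\vee:=\Hom_A(M,A)$ is projective on each side, and the evaluation
$M\otimes_BM^\vee\to A$ is a split epimorphism of bimodules with projective
kernel. The maps
$$\rho:B\to\End_A(M)\cong M^\vee\otimes_AM,\qquad
\lambda:A\to\End_{B^{\op}}(M)$$
are split monomorphisms of bimodules with projective cokernels.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The identity is a direct summand of the exact functor
$N\otimes_AM\otimes_B-$. Hence $\Ext^1_B(Y,B)$ embeds in
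$\Ext^1_A(M\otimes_BY,M)=0$ for every $B$-module $Y$.

(2) Consider the stable categories of those bimodules which are projective on
each side. They are closed under syzygies, and tensoring with $U$ or $V$ is zero
on them. So $M\otimes_B-$ and $-\otimes_AM$ are equivalences between them, and
the assertion follows.

(3) The primitive idempotents of $\HH^0_{\sg}(A,A)$ are the images of the
idempotents $e$ of the non-semisimple blocks. Let $f$ be the block idempotent of
$B$ corresponding to $e$ under (2). Then $eM(1-f)$ and $(1-e)Mf$ are projective
bimodules. By the Krull--Schmidt theorem, $eMf$ and $fNe$ define a stable
equivalence of Morita type between $Ae$ and $Bf$.

(4) The functor $\Hom_A(M,-)$ has an exact left adjoint, so $M^\vee$ is
injective, hence projective, over $B$. It is clearly projective over $A$. Thus
the adjunction between $M\otimes_B-$ and $M^\vee\otimes_A-$ descends to the
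stable categories in (2), where its unit and counit are isomorphisms. The
bimodules $A$ and $B$ have no non-zero projective summand, so those of their
endomorphisms which factor through a projective lie in the radical. Therefore
the evaluation and $\rho$ split, with projective complements. The statement for
$\lambda$ follows by passing to opposite algebras.
\end{proof}

By (3), a self-injective algebra satisfies (AR) if and only if all its blocks
do. To verify (AR) we may discard the semisimple blocks of $A$ and $B$, and then
we have to show that $\ell(A)=\ell(B)$.

\begin{defn}
Let $D$ and $D'$ be derivations of $A$ and $B$. A \emph{$D$-connection} on an
$A$-module $X$ is a linear map $\nabla:X\to X$ with
$\nabla(av)=D(a)v+a\nabla(v)$. A \emph{$(D,D')$-connection} on $M$ is a linear
map $\delta:M\to M$ such that
$$[\delta,\lambda_a]=\lambda_{D(a)},\qquad[\delta,\rho_b]=\rho_{D'(b)}$$
for all $a\in A$ and $b\in B$. If there is one, we call $D$ and $D'$
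\emph{related}.
\end{defn}

A $D$-connection on $X$ exists if and only if the self-extension $X\oplus X$ of
$X$ given by $a(v,w)=(av+D(a)w,aw)$ splits. Hence every projective or injective
module admits one. If $X$ admits one, then each $D(a)$ acts as a commutator, so
\begin{equation}\label{equ-conn}
\chi_X\circ D=0.
\end{equation}

\begin{lemma}\label{lemma-related}
In the situation of Proposition \ref{prop-normal}, there is a linear isomorphism
$$\Phi:\HH^1_{\sg}(A,A)\to\HH^1_{\sg}(B,B)$$
such that $D$ and $D'$ are related if and only if $\Phi([D])=[D']$.
\end{lemma}

\begin{proof}
Up to fixed signs, the images of $[D]$ and $[D']$ in
$\Ext^1_{A\otimes B^{\op}}(M,M)$ are represented by $M\oplus M$ with the actions
$$a(v,w)b=(avb+D(a)wb,\,awb),\qquad a(v,w)b=(avb-awD'(b),\,awb),$$
respectively. The map $(v,w)\mapsto(v-\delta w,w)$ is an equivalence from the
first extension to the second exactly when $\delta$ is a $(D,D')$-connection.
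Now apply Proposition \ref{prop-normal}(2).
\end{proof}

Finally, the Hattori--Stallings trace $\tr:\End_A(M)\to A/[A,A]$ sends the map
$m\mapsto n(m)m_0$, where $n\in M^\vee$ and $m_0\in M$, to the class of
$n(m_0)$. These maps span $\End_A(M)$. Checking on them, we find
\begin{equation}\label{equ-trace}
\tr([\delta,f])=D(\tr f),\qquad \chi_{\Hom_A(M,X)}(b)=\chi_X(\tr\rho_b)
\end{equation}
for every $(D,D')$-connection $\delta$, every $f\in\End_A(M)$, every $A$-module
$X$ and every $b\in B$.

\section{Derivations and simple modules}

We say that $D$ \emph{fixes} a simple module if it does not move it. We denote
by $m(D)$ the number of simple modules moved by $D$.

\begin{lemma}\label{lemma-moved}
For a simple $A$-module $S$, the following are equivalent:
{\rm(a)} $S$ admits a $D$-connection; {\rm(b)} $\chi_S\circ D=0$; {\rm(c)} $D$
fixes $S$. The functions $\chi_S\circ D$, where $S$ runs over the simple modules
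moved by $D$, are linearly independent.
\end{lemma}

\begin{proof}
By (\ref{equ-conn}), (a) implies (b). For $r\in\rad A$ and $a\in A$ we have
$\chi_S(D(ar))=\chi_S(aD(r))$. Since $A$ maps onto $\prod_S\End_k(S)$, a
relation $\sum_S\mu_S\,\chi_S\circ D=0$ forces $\mu_SD(\rad A)S=0$ for every
$S$. This proves the last assertion, and that (b) implies (c).

Assume (c), and let $K$ be the annihilator of $S$. We have $K=K^2+\rad A$ and
$D(K^2)\subset K$, so $D(K)\subset K$. Hence $D$ induces a derivation of
$A/K=\End_k(S)$. This derivation is inner, which gives (a).
\end{proof}

Together with (\ref{equ-conn}), the lemma has the following consequence.

\begin{cor}\label{cor-mult}
If $X$ admits a $D$-connection and $D$ moves $S$, then $p$ divides the
multiplicity of $S$ as a composition factor of $X$.
\end{cor}

The classes of the derivations fixing $S$ form a subspace
$L_S\subset\HH^1_{\sg}(A,A)$. We call $S$ \emph{mobile} if this subspace is
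proper.

\begin{thm}\label{thm-moved}
Let $M,N$ define a stable equivalence of Morita type between self-injective
algebras $A$ and $B$ without semisimple blocks. If $D$ and $D'$ are related,
then $$m(D)=m(D').$$ Consequently, there is a bijection $S\mapsto S'$ between
the mobile simple modules of $A$ and of $B$ such that $\Phi(L_S)=L_{S'}$.
\end{thm}

\begin{proof}
Let $\mathcal X(D)$ be the span of the functions $\chi_X\circ D$ on $A/[A,A]$,
where $X$ runs over all $A$-modules. By Lemma \ref{lemma-moved}, its dimension
is $m(D)$. Put $\tau(b):=\tr\rho_b$. By (\ref{equ-trace}) we have
$\tau\circ D'=D\circ\tau$, and hence
$$(\chi_X\circ D)\circ\tau=\chi_{\Hom_A(M,X)}\circ D'.$$
So composition with $\tau$ maps $\mathcal X(D)$ to $\mathcal X(D')$.

Let $Y$ be a $B$-module and take $X=M\otimes_BY$. By Proposition
\ref{prop-normal}(4), $\Hom_A(M,X)$ is the direct sum of $Y$ and a projective
module. By (\ref{equ-conn}), the right hand side above is $\chi_Y\circ D'$. Thus
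our map is onto and $m(D')\leq m(D)$. The number $m(D)$ is the number of simple
factors of $A/\rad A$ in which $D(\rad A)$ has non-zero image, so it does not
change when we pass to opposite algebras. Doing so exchanges the roles of $A$
and $B$ and gives the reverse inequality.

The function $m$ on $\HH^1_{\sg}(A,A)$ is
$\sum_{S\ \mathrm{mobile}}(1-\mathbf 1_{L_S})$. Over an infinite field, no
vector space is a finite union of proper subspaces, so the indicator functions
of distinct subspaces are linearly independent over $\Z$. Hence $m$ determines
the proper subspaces $L_S$ with their multiplicities.
\end{proof}

We shall use the following extensions of $A$. Let $A[x;D]$ be the differential
polynomial ring, in which $xa-ax=D(a)$. Suppose that it has a central element
$f$ of the form $x^p-c$ with $c\in A$, or of the form $x^p-x$. Then
$A_f:=A[x;D]/(f)$ is free over $A$ on each side, with basis
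$1,x,\dots,x^{p-1}$. An $A_f$-module is an $A$-module with a $D$-connection
$\nabla$ such that $f(\nabla)=0$.

\begin{lemma}\label{lemma-clifford}
For a simple $A$-module $S$, the $A$-module $A_f\otimes_AS$ has $p$ composition
factors, all isomorphic to $S$. Every simple $A_f$-module is a quotient of
$A_f\otimes_AS$ for a unique $S$.
\begin{enumerate}
\item If $D$ moves $S$, then $A_f\otimes_AS$ is a simple $A_f$-module.
\item If $D$ fixes $S$, then $S$ extends to an $A_f$-module. If moreover
$f=x^p-x$, then $A_f\otimes_AS$ has exactly $p$ non-isomorphic simple quotients.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by filtering by the degree in $x$. The second holds
because a simple $A_f$-module contains a simple $A$-submodule. If $D$ moves $S$,
then by Corollary \ref{cor-mult} every quotient of $A_f\otimes_AS$ has
$A$-length divisible by $p$. This proves (1).

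Let $\nabla$ be a $D$-connection on $S$. Then $f(\nabla)$ is $A$-linear, hence a
scalar. For $\mu\in k$, the difference $f(\nabla+\mu)-f(\nabla)$ is $\mu^p$ if
$f=x^p-c$, and $\mu^p-\mu$ if $f=x^p-x$. So the equation $f(\nabla+\mu)=0$ has
one solution in the first case and $p$ solutions in the second. By Schur's
lemma, different solutions give non-isomorphic quotients of $A_f\otimes_AS$. In
the second case they exhaust its composition factors.
\end{proof}

\section{The Auslander--Reiten conjecture and $p$-nilpotent derivations}

This section is devoted to the following theorem.

\begin{thm}\label{thm-nil}
Let $A$ be a symmetric algebra with symmetrizing form $t$, and let $D$ be a
$p$-nilpotent derivation with $t\circ D=0$ which moves every simple $A$-module.
Let $B$ be an algebra without semisimple blocks which is stably equivalent of
Morita type to $A$. Then $\ell(B)=\ell(A)$ and $Z(B)\cong Z(A)$. In particular,
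$A$ satisfies {\rm(AR)}.
\end{thm}

A projective simple module is fixed by every derivation, so $A$ has no
semisimple block. We fix a bimodule $M$ defining the equivalence and a
derivation $D'$ of $B$ related to $D$. Theorem \ref{thm-moved} gives
$\ell(A)=m(D')\leq\ell(B)$. The problem is therefore to show that $D'$ fixes no
simple $B$-module. To do this, we will choose the connection on $M$ so that
$M\otimes_B-$ lifts to extensions of $B$ and $A$ of the form $B_g$ and $A_f$.

\begin{lemma}\label{lemma-higman}
If a derivation of a symmetric algebra $\Lambda$ moves every simple module, then
$Z^{\pr}(\Lambda)=0$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor-mult}, all Cartan numbers of $\Lambda$ are divisible by
$p$. Let $\{e_i\}$ and $\{f_i\}$ be dual bases for a symmetrizing form $s$. Then
$Z^{\pr}(\Lambda)$ is the image of the Higman map $a\mapsto\sum_ie_iaf_i$ (cf.\
\cite{LZZ}), and $s(b\sum_ie_iaf_i)$ is the trace of $v\mapsto bva$ on
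$\Lambda$. This trace is zero, since the composition multiplicities of the
bimodule $\Lambda$ are the Cartan numbers.
\end{proof}

The next lemma is an elementary variant of R.~Block's description of
differentiably simple rings \cite{Blo}.

\begin{lemma}\label{lemma-taylor}
There are a nilpotent ideal $R$ of $A$ with $D(R)\subset R$ and an element
$y\in A$ such that
$$[y,A]\subset R,\qquad y^p\in R,\qquad D(y)-1\in R.$$
\end{lemma}

\begin{proof}
Put $\overline A:=A/\rad A$ and consider the algebra homomorphism
$$T:A\to\overline A[w]/(w^p),\qquad
T(a)=\sum_{i=0}^{p-1}\overline{D^i(a)}\,\frac{w^i}{i!}.$$
The image of $D(\rad A)$ in $\overline A$ is an ideal which annihilates no
simple module, so it is $\overline A$. Hence $T$ is onto modulo $w^2$, and
therefore onto. Let $R\subset\rad A$ be its kernel. It is stable under the inner
derivation $D^p$, and the formula for $T$ then shows that it is stable under
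$D$.

Choose $y$ with $T(y)=w$. Then $[y,A]\subset R$ and $y^p\in R$. Moreover
$\overline{D(y)}=1$ and $\overline{D^i(y)}=0$ for $2\leq i\leq p$, where the
case $i=p$ follows from $D^p(y)\in[y,A]$. Thus $T(D(y))=1$.
\end{proof}

The hypothesis on the BV operator is used in the following lemma.

\begin{lemma}\label{lemma-split}
The algebra $B$ is symmetric, and there are decompositions of bimodules
$$\End_A(M)=\rho(B)\oplus V,\qquad\End_{B^{\op}}(M)=\lambda(A)\oplus U$$
in which $V$ and $U$ are projective. All four summands are stable under
$[\delta,-]$ for every $(D,D')$-connection $\delta$.
\end{lemma}

\begin{proof}
Put $E:=\End_A(M)$. Since $M$ is projective over $A$, the function $t\circ\tr$
is a symmetrizing form on $E$. By (\ref{equ-trace}) and $t\circ D=0$, it
vanishes on $[\delta,E]$. The restriction of the associated bilinear form to
$\rho(B)$ corresponds to the composite
$$B\xrightarrow{\ \rho\ }E\xrightarrow{\ \cong\ }E^*\xrightarrow{\ \rho^*\ }B^*.$$
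By Proposition \ref{prop-normal}(4), this is an isomorphism in the stable
category of bimodules. It is an isomorphism, because $B$ and $B^*$ have no
non-zero projective summand.

Hence $s(b):=t(\tr\rho_b)$ is a symmetrizing form on $B$ with $s\circ D'=0$, and
$V:=\rho(B)^\perp$ has the required properties. We obtain $U$ by the same
argument on the other side, starting from $s$.
\end{proof}

Let $I$ be the set of elements of $U$ which commute with $\lambda(A)$. Then
$$\End_{A\otimes B^{\op}}(M)=\lambda(Z(A))\oplus I.$$
Every $\phi\in I$ factors through the projective bimodule $U\otimes_AM$, as
$m\mapsto\phi\otimes m\mapsto\phi(m)$. On the other hand, by Lemma
\ref{lemma-higman} and Proposition \ref{prop-normal}(2), no non-zero element of
$\lambda(Z(A))$ factors through a projective bimodule. So $I$ consists of all
endomorphisms of the bimodule $M$ which factor through a projective. In
particular, $I$ is an ideal. It is stable under $[\delta,-]$.

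\begin{prop}\label{prop-flat}
There are a $(D,D')$-connection $\delta$ on $M$ and elements $c\in A$, $c'\in B$
such that
$$D^p=\ad(c),\quad D(c)=0,\qquad D'^p=\ad(c'),\quad D'(c')=0,\qquad
\delta^p=\lambda_c-\rho_{c'}.$$
\end{prop}

\begin{proof}
We first find $c$ and $c'$. Start with any $(D,D')$-connection $\delta$ and any
$c_0\in A$ such that $D^p=\ad(c_0)$ and $D(c_0)=0$. The operator
$\delta^p-\lambda_{c_0}$ is $A$-linear and commutes with $\delta$. By Lemma
\ref{lemma-split} we can write
$$\delta^p-\lambda_{c_0}=-\rho_{c'}+\theta_0,\qquad c'\in B,\ \theta_0\in V,$$
and both terms commute with $\delta$. Hence $D'(c')=0$. Taking the commutator
with $\rho_b$, we get
$$\rho_{D'^p(b)}=\rho_{c'b-bc'}+[\theta_0,\rho_b].$$
The last term lies in $V\cap\rho(B)=0$. So $D'^p=\ad(c')$, and $\theta_0$ is a
bimodule endomorphism. Write $\theta_0=\lambda_z+\theta$ with $z\in Z(A)$ and
$\theta\in I$. Again both terms commute with $\delta$, so $D(z)=0$. We put
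$c:=c_0+z$.

For any $(D,D')$-connection $\delta$, define
$$\theta(\delta):=\delta^p-\lambda_c+\rho_{c'}.$$
This operator commutes with $\delta$. We have found a connection with
$\theta(\delta)\in I$, and we want one with $\theta(\delta)=0$. Let $R$ and $y$
be as in Lemma \ref{lemma-taylor}, and put $M_j:=R^jM$. These sub-bimodules are
stable under all connections and all bimodule endomorphisms. We have $M_0=M$,
and $M_j=0$ for large $j$. So it suffices to prove the following claim.

\medskip
\emph{Claim. If $\theta:=\theta(\delta)$ lies in $I$ and vanishes on $M_{j+1}$,
then there is $\phi\in I$ such that $\theta(\delta+\phi)$ lies in $I$ and
vanishes on $M_j$.}
\medskip

By assumption, $\lambda_r\theta=\theta\lambda_r=0$ for $r\in R^{j+1}$. Since $y$
is central modulo $R$, the map
$$R^j\to U,\qquad r\mapsto\lambda_{y^{p-1}r}\,\theta$$
is a homomorphism of $A$-$A$-bimodules. The bimodule $U$ is projective, hence
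injective, so this map extends to $A$. Let $\phi\in I$ be the image of $1$. For
$r\in R^j$ and $m\in M$ we have
$$\phi(rm)=r\phi(m)=y^{p-1}\theta(rm).$$

We use Jacobson's formula \cite[Chapter V]{Jac}. It says that
$(\delta+\phi)^p-\delta^p-\phi^p$ is a linear combination of iterated
commutators involving both $\delta$ and $\phi$, whose part of degree one in
$\phi$ is $\ad(\delta)^{p-1}(\phi)$. Since $I$ is an ideal stable under
$[\delta,-]$, it follows that $\theta(\delta+\phi)\in I$.

Now restrict all operators to $M_j$, and put $u_i:=\lambda_{y^i}\theta$, so that
$\phi=u_{p-1}$. The $u_i$ commute with each other. The ideal $R$ annihilates
$\theta(M_j)$, so Lemma \ref{lemma-taylor} gives
$$[\delta,u_0]=0,\qquad[\delta,u_i]=i\,u_{i-1}\quad(i\geq1),\qquad
u_{p-1}^p=0.$$
Thus all commutators of degree at least two in $\phi$ vanish on $M_j$, and there
we have
$$(\delta+\phi)^p=\delta^p+\ad(\delta)^{p-1}(u_{p-1})
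=\delta^p+(p-1)!\,\theta=\delta^p-\theta.$$
Hence $\theta(\delta+\phi)$ vanishes on $M_j$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nil}]
Take $\delta,c,c'$ as in Proposition \ref{prop-flat}, and put
$$\widehat A:=A[x;D]/(x^p-c),\qquad\widehat B:=B[x;D']/(x^p-c').$$
For a $\widehat B$-module $(Y,\nabla)$, we equip $F(Y):=M\otimes_BY$ with the
connection $\delta\otimes1+1\otimes\nabla$. For an $\widehat A$-module
$(X,\nabla)$, we equip $G(X):=\Hom_A(M,X)$ with the connection
$g\mapsto\nabla g-g\delta$. Since $\delta^p=\lambda_c-\rho_{c'}$, the $p$-th
powers of these connections are the actions of $c$ and $c'$, respectively. So
$F$ and $G$ are exact functors between $\widehat B$-modules and
$\widehat A$-modules.

The tensor-Hom adjunction respects the connections. Hence $G$ is right adjoint
to $F$, and therefore preserves injective modules. The isomorphism
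$GF(Y)\cong\End_A(M)\otimes_BY$ also respects the connections, so Lemma
\ref{lemma-split} gives a decomposition of $\widehat B$-modules
\begin{equation}\label{equ-GF}
GF(Y)\cong Y\oplus(V\otimes_BY).
\end{equation}
We will show that the characters of $GF(Y)$ and of $W:=V\otimes_BY$ both vanish
on $B$.

By Lemma \ref{lemma-clifford}, every simple $\widehat A$-module has the form
$\widehat A\otimes_AS$, and its character on $A$ is $p\chi_S=0$. So
$\chi_{F(Y)}$ vanishes on $A$. By (\ref{equ-trace}), $\chi_{GF(Y)}$ vanishes on
$B$.

The module $W$ is projective over $B$, so $F(W)$ is projective, hence injective,
over $A$. For every simple $A$-module $S$ we get
$$\Ext^1_{\widehat A}(\widehat A\otimes_AS,F(W))\cong\Ext^1_A(S,F(W))=0.$$
Thus $F(W)$ is injective over $\widehat A$, and $GF(W)$ is injective over
$\widehat B$. By (\ref{equ-GF}) applied to $W$, the $\widehat B$-module $W$ is
injective. Now let $\partial$ be the derivation of $\widehat B$ with
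$\partial(B)=0$ and $\partial(x)=1$. Being injective, $W$ admits a
$\partial$-connection. So for $b\in B$ we have
$$\chi_W(b)=\chi_W(\partial(bx))=0.$$

By (\ref{equ-GF}), the character of every $\widehat B$-module vanishes on $B$. A
simple $B$-module has a non-zero character, so it cannot extend to
$\widehat B$. By Lemma \ref{lemma-clifford}(2), $D'$ moves every simple
$B$-module. Theorem \ref{thm-moved} now gives
$$\ell(B)=m(D')=m(D)=\ell(A).$$
Finally, Lemma \ref{lemma-higman} applies to both $A$ and $B$, so
$Z(A)=\HH^0_{\sg}(A,A)\cong\HH^0_{\sg}(B,B)=Z(B)$.
\end{proof}

\begin{cor}\label{cor-ore}
Let $\Lambda$ be any symmetric algebra with symmetrizing form $s$. Let $d$ be a
derivation of $\Lambda$ and $u\in\Lambda$ such that
$$d(\rad\Lambda)\subset\rad\Lambda,\qquad s\circ d=0,\qquad d^p=\ad(u),\qquad
d(u)=0.$$
Then $A:=\Lambda[y;d]/(y^p-u)$ is symmetric and satisfies {\rm(AR)}.
\end{cor}

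\begin{proof}
Put $t(\sum_{i<p}a_iy^i):=s(a_{p-1})$. This function vanishes on $[\Lambda,A]$
because $s$ is a trace, and on $[y,A]$ because $s\circ d=0$. Hence it vanishes
on $[A,A]$. If $v\in A$ has leading term $a_iy^i$, then
$t(bvy^{p-1-i})=s(ba_i)$ for $b\in\Lambda$. So $t$ is a symmetrizing form.

The derivation $D:=\partial/\partial y$ satisfies $D^p=0$ and $t\circ D=0$. Let
$S$ be a simple $A$-module. The ideal $(\rad\Lambda)A$ is nilpotent, so $S$ is
semisimple over $\Lambda$. By Lemma \ref{lemma-clifford}, $S\cong S_0\otimes_kH$
for a simple $\Lambda$-module $S_0$ and a vector space $H$. Then $y$ acts as
$\nabla\otimes1+1\otimes g$, where $\nabla$ is a $d$-connection on $S_0$ and
$g\in\End_k(H)$. An eigenvector of $g$ gives a submodule, so $\dim H=1$. Hence
$\chi_S(D(ay))=\chi_{S_0}(a)$ is non-zero for some $a\in\Lambda$, and $D$ moves
$S$. Now apply Theorem \ref{thm-nil}.
\end{proof}

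\section{Crossed products with $p$-groups}

Recall that $A=\bigoplus_{g\in P}A_g$ is \emph{strongly graded} if
$A_gA_h=A_{gh}$ for all $g,h\in P$. Crossed products are examples. We will prove
the following theorem.

\begin{thm}\label{thm-cross}
Let $A$ be strongly graded by a finite $p$-group $P$. If $A_1$ is self-injective
and satisfies {\rm(AR)}, then the same holds for $A$.
\end{thm}

Let $A=\bigoplus_{i\in\Z/p}A_i$ be a $\Z/p$-graded algebra. Its \emph{degree
derivation} $D$ acts on $A_i$ as multiplication by $i$. Its \emph{covering}
$\widetilde A$ is the algebra of matrices $(a_{ij})_{i,j\in\Z/p}$ with
$a_{ij}\in A_{i-j}$. Sending $x$ to the diagonal matrix with entries $i\in\Z/p$,
we obtain
$$\widetilde A\cong A[x;D]/(x^p-x).$$
The $\widetilde A$-modules are the graded $A$-modules (cf.\ \cite{CM}). A map of
degree zero which splits has a splitting of degree zero. Hence a graded module
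or bimodule is projective in the graded sense if and only if it is projective.
Applying this to the dual $A^*$, we see that $A$ is self-injective if and only
if $\widetilde A$ is.

\begin{prop}\label{prop-cover}
Let $A$ and $B$ be self-injective algebras without semisimple blocks which are
stably equivalent of Morita type. For every $\Z/p$-grading of $A$, there is a
$\Z/p$-grading of $B$ such that $\widetilde A$ and $\widetilde B$ are stably
equivalent of Morita type and
$$\ell(\widetilde A)-\ell(\widetilde B)=p\,\bigl(\ell(A)-\ell(B)\bigr).$$
\end{prop}

\begin{proof}
Let $M$ define the equivalence. By Lemma \ref{lemma-related}, the degree
derivation $D$ extends to a derivation $(D,\delta,D')$ of the triangular algebra
$$T:=\begin{pmatrix}A&M\\0&B\end{pmatrix}.$$
Its generalized eigenspaces $T^\mu$, for $\mu\in k$, satisfy
$T^\mu T^\nu\subset T^{\mu+\nu}$. Choose an $\F_p$-linear map $\pi:k\to\F_p$
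with $\pi(1)=1$, and give $T^\mu$ the degree $\pi(\mu)$. This defines compatible
$\Z/p$-gradings on $A$, $M$ and $B$, and the grading of $A$ is the given one. We
replace $D'$ by the degree derivation of $B$. It is related to $D$ by the degree
operator of $M$.

For a graded bimodule $X$, let $\widetilde X$ be the space of matrices with
$(i,j)$-entry in $X_{i-j}$. It is a bimodule over the coverings, and this
construction commutes with direct sums and tensor products. The columns and the
rows of $\widetilde X$ are shifts of $X$, so one-sided projectivity is
preserved. Let $e_i$ be the diagonal matrix units of $\widetilde A$. A shift of
$A\otimes_kA$ is sent to
$\bigoplus_i\widetilde Ae_i\otimes_ke_{i+j}\widetilde A$ for some $j$. So
projective bimodules are preserved as well.

The maps $M\otimes_BM^\vee\to A$ and $B\to M^\vee\otimes_AM$ of Proposition
\ref{prop-normal}(4) have degree zero. Therefore $\widetilde M$ and
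$\widetilde{M^\vee}$ define a stable equivalence of Morita type between
$\widetilde A$ and $\widetilde B$. By Lemma \ref{lemma-clifford} we have
$$\ell(\widetilde A)=p\,\ell(A)-(p-1)\,m(D),\qquad
\ell(\widetilde B)=p\,\ell(B)-(p-1)\,m(D').$$
Since $m(D)=m(D')$ by Theorem \ref{thm-moved}, the formula follows.
\end{proof}

\begin{cor}\label{cor-cover}
Let $A$ be a $\Z/p$-graded self-injective algebra. If $\widetilde A$ satisfies
{\rm(AR)}, then so does $A$.
\end{cor}

\begin{proof}
Derivations kill central idempotents, so the blocks of $A$ are graded, and their
coverings are direct factors of $\widetilde A$. By Proposition
\ref{prop-normal}(3), we may assume that $A$ and the stably equivalent algebra
$B$ are indecomposable and not semisimple. Grade $B$ as in Proposition
\ref{prop-cover}.

The automorphism $x\mapsto x+1$ of $\widetilde A$ has fixed ring $A$, so it
permutes the blocks of $\widetilde A$ transitively. Hence $\widetilde A$ is
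either semisimple or has no semisimple block. The same is true of
$\widetilde B$. Since the two coverings are stably equivalent, they are in the
same case.

If they have no semisimple block, then $\ell(\widetilde A)=\ell(\widetilde B)$
by hypothesis, and Proposition \ref{prop-cover} gives $\ell(A)=\ell(B)$. If they
are semisimple, then all simple $\widetilde A$-modules have the same restriction
to $A$, by transitivity. So $\ell(A)=1$ by Lemma \ref{lemma-clifford}, and
likewise $\ell(B)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cross}]
We use induction on $|P|$, the case $P=1$ being trivial. Let $P'$ be a normal
subgroup of index $p$, and put $A':=\bigoplus_{g\in P'}A_g$. By induction, $A'$
is self-injective and satisfies (AR). The algebra $A$ is strongly graded by
$P/P'\cong\Z/p$, with component $A'$ in degree zero. By Dade's theorem
\cite{Dad}, the category of graded modules over a strongly graded ring is
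equivalent to the category of modules over its component of degree zero. So
$\widetilde A$ is Morita equivalent to $A'$. Hence $A$ is self-injective, and it
satisfies (AR) by Corollary \ref{cor-cover}.
\end{proof}

The same induction shows that $A_1$ is self-injective whenever $A$ is.

\section{Special case: blocks of groups and group schemes}

We combine the results above with the following known cases of the conjecture.

\begin{fact}[\cite{MV1}; \cite{Pog,AZ}]\label{fact-known}
If an algebra is of finite representation type or is special biserial, then
every algebra stably equivalent to it has the same number of non-projective
simple modules.
\end{fact}

\begin{cor}
Let $N$ be a normal subgroup of $p$-power index in a finite group $G$, and let
$A$ be a block of $kG$ covering a block $A_1$ of $kN$. If $A_1$ satisfies
{\rm(AR)}, then so does $A$. In particular, $A$ satisfies {\rm(AR)} if $A_1$ has
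cyclic defect groups or is special biserial.
\end{cor}

\begin{proof}
Let $e$ be the identity of $A_1$ and $G_e$ its stabilizer in $G$. By the
Fong--Reynolds reduction, $A$ is Morita equivalent to a block of $kG_ee$. This
algebra is strongly graded by the $p$-group $G_e/N$, with identity component
$A_1$. Blocks with cyclic defect groups have finite representation type, so the
assertions follow from Theorem \ref{thm-cross} and Fact \ref{fact-known}.
\end{proof}

A block has a similar grading even when $G$ has no such normal subgroup. Let $A$
be a source algebra of a block with defect group $P$ and hyperfocal subgroup
$Q$. Then $A$ is Morita equivalent to the block, it contains $kP$ as a unitary
subalgebra, and it is a direct summand of $A\otimes_{kP}A$ as a bimodule (cf.\
\cite[Section 6.4]{Lin2}).

\begin{fact}[\cite{Pui}]
There is a $P$-stable unitary subalgebra $H$ of $A$, the \emph{hyperfocal
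subalgebra}, such that $H\cap P=Q$ and $A=\bigoplus_{gQ\in P/Q}Hg$.
\end{fact}

\begin{cor}\label{cor-hyp}
A block of a finite group satisfies {\rm(AR)} if its hyperfocal subalgebra does.
In particular, every block with a cyclic hyperfocal subgroup satisfies
{\rm(AR)}.
\end{cor}

\begin{proof}
The algebra $A$ is strongly graded by $P/Q$ with identity component $H$. So $H$
is self-injective, and the first assertion follows from Theorem
\ref{thm-cross}.

An $H$-module $X$ is a direct summand of the restriction of $Y:=A\otimes_HX$,
and $Y$ is a direct summand of $A\otimes_{kP}Y$. Since
$A\cong H\otimes_{kQ}kP$, the restriction of the last module to $H$ is
$H\otimes_{kQ}Y$. So every $H$-module is a direct summand of a module induced
from $kQ$. If $Q$ is cyclic, it follows that $H$ has finite representation type,
and Fact \ref{fact-known} applies.
\end{proof}

For an infinitesimal quotient, Theorem \ref{thm-nil} gives a result in which
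(AR) is not assumed for the kernel.

\begin{cor}
Let $G$ be a finite group scheme which has $\alpha_p$ as a quotient and whose
group algebra $kG$ is unimodular. Then every block of $kG$ whose simple modules
have dimensions prime to $p$ satisfies {\rm(AR)}.
\end{cor}

\begin{proof}
The coordinate ring $k[G]=(kG)^*$ contains $k[\alpha_p]=k[\varphi]/(\varphi^p)$,
with $\varphi$ primitive. So $D(a):=\sum a_{(1)}\varphi(a_{(2)})$ is a
derivation of $kG$ with $D^p=0$. Since $kG$ is unimodular and cocommutative, a
non-zero integral $t\in k[G]$ is a symmetrizing form \cite{OS}. We have
$t\circ D=t\varphi=\varphi(1)t=0$.

The module $kG$ is free over $k[G]$, hence over $k[\alpha_p]$. As $D(1)=0$,
there is $y\in kG$ with $D(y)=1$. Then $\chi_S(D(y))=\dim S$ in $k$, so $D$
moves every simple module of dimension prime to $p$. We restrict $D$ and $t$ to
the block and apply Theorem \ref{thm-nil}.
\end{proof}

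\begin{rem}\label{rem-limit}
A simple module which is moved by a derivation has a non-split self-extension,
and in characteristic zero no simple module is moved. So these arguments prove
no case of the conjecture in characteristic zero, and they do not count simple
modules without self-extensions. We do not know whether (AR) holds for all
self-injective algebras, or for all blocks.
\end{rem}

\end{document}
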